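\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ce{\mathcal E}\def\cf{\mathcal F}\def\cn{\mathcal N}\def\cw{\mathcal W}
\def\V{\mathbb V}\def\T{\mathbb T}\def\bc{\mathbb C}\def\ent{\mathsf h}
\def\a{\alpha}\def\s{\sigma}\def\t{\tau}\def\k{\kappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Energy from spectral triples on the gasket]{Energy from spectral triples on the Sierpinski gasket:\\ the full range of the parameter and a Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Guido, Isola and Sauvageot attached to the Sierpi\'nski gasket a family of spectral triples indexed by $\a\in(0,1]$. They recovered the standard Dirichlet form $\ce$ as the residue of $\tr(|D|^{-s/2}|[D,f]|^2|D|^{-s/2})$ at $s=d_E$ when $1/d_E<\a\le\a_0\approx0.868$. We prove that this functional, suitably normalised, $\Gamma$-converges to $\ce$ if and only if $1/d_E\le\a\le1$. This includes the undeformed triple $\a=1$, for which the normalising factor has the fractional order $(s-d_E)^{-1.13\ldots}$. In the original range we prove a Weyl law for $|D|^{-d_E/2}|[D,f]|^2|D|^{-d_E/2}$, valid for every continuous $f$. Hence the Dixmier trace formula for the energy holds on the whole Dirichlet space, contrary to what was expected. Its constant does not depend on the generalized limit, and is computed from the entropy of the Kusuoka measure.
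\end{abstract}
\maketitle

\section{Introduction}

In Noncommutative Geometry the dimension, volume and distance of a space are read off the Dirac operator of a spectral triple \cite{Co}. On a fractal one would like to read off the energy as well. This is a separate problem, because energy measures are typically singular with respect to the volume \cite{Ku}.

For the Sierpi\'nski gasket $K$ it was solved by Cipriani, Guido, Isola and Sauvageot \cite{CGIS}. Following \cite{CIL,CIS}, they sum rescaled triples on the circle, one for each lacuna of $K$, but they first replace the Laplacian of the circle by its power of order $\a\in(0,1]$. The energy is sought in
\[
Z_f(s)=\tr\big(|D|^{-s/2}|[D,f]|^2|D|^{-s/2}\big)\qquad\text{and}\qquad T_f=|D|^{-d_E/2}|[D,f]|^2|D|^{-d_E/2},
\]
where $d_E=\frac{\log(12/5)}{\log2}$. Set $\a_0=\frac{\log(10/3)}{\log4}$. For $1/d_E<\a\le\a_0$ they prove that $(s-d_E)Z_f(s)\to A\,\ce[f]$ whenever $f$ has finite energy (Theorem 4.12 there). They also prove that $\tr_\omega T_f=B_\omega\ce[f]$ on a certain form core (Corollary 4.24).

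Two limitations remain. First, for $\a>\a_0$ some functions of finite energy have $Z_f\equiv\infty$, so the undeformed triple $\a=1$ was left out. Second, the Dixmier trace formula was expected to fail outside a core, in analogy with \cite{LPS}, and its constant was not known to be independent of $\omega$. Guido and Isola \cite{GI} later extended the residue formula to nested fractals by means of discrete triples, without treating Dixmier traces. We remove both limitations.

\medskip

Our first result shows that no deformation is needed if the limit is taken in the variational sense. Let $\k(s)$ be the minimum of $Z_f(s)$ over the continuous functions whose values at the three corners of $K$ are prescribed and have unit discrete energy. Theorem \ref{thm:gamma} states that
\begin{equation}\label{intro1}
Z_{\,\cdot\,}(s)/\k(s)\ \xrightarrow{\ \Gamma\ }\ \ce\quad\text{as }s\downarrow d_E,\qquad\text{for every }\a\in[1/d_E,1].
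\end{equation}
For smaller $\a$ no normalisation gives $\ce$ (Proposition \ref{prop:small}). The size of $\k$ changes at a second threshold,
\[
\a_1=\a_0+\frac{\log(1/\eta)}{\log4}\approx0.984,\qquad \eta=\frac{17+\sqrt{73}}{30}.
\]
For $1/d_E<\a<\a_1$ we find $\k(s)\sim A/(s-d_E)$, and the residue formula holds on a form core. For $\a\ge\a_1$ the residue is infinite for every nonconstant function. For $\a>\a_1$ we find
\[
\k(s)\asymp(s-d_E)^{-\theta},\qquad\theta=\frac{\a-\a_0}{\a_1-\a_0}>1 .
\]
In this regime harmonic functions are too rough along the lacunas. They must be flattened in a thin layer around each lacuna, and $\theta$ comes from the best choice of its thickness.

Our second result concerns the eigenvalues $\mu_n(T_f)$. For $1/d_E<\a\le\a_0$, Theorem \ref{thm:weyl} gives
\begin{equation}\label{intro2}
\lim_{n\to\infty}n\,\mu_n(T_f)=\frac{A\log2}{\ent}\,\ce[f]\in[0,\infty]\qquad\text{for every }f\in C(K),
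\end{equation}
where $\ent$ is the entropy of the Kusuoka measure. So the Dixmier trace formula defines the standard Dirichlet form, with its exact domain. The ratio between the residue and the Dixmier trace is $\ent/\log2$, the entropy dimension of the Kusuoka measure.

\medskip

We now discuss related work. The exponent $\a_0$ comes from Jonsson's trace theorem \cite{Jo}. The numbers $\eta$ and $\a_1$ were found by Cao, Li, Strichartz and Talwai \cite{CLST}, who showed that $\a_1$ is the critical Sobolev exponent for harmonic functions on an edge. Lemma \ref{lem:eta} and the convolution estimate in Lemma \ref{lem:local} are essentially theirs. Strichartz \cite{St} characterised finite energy by the $H^{\a_0}$ norms on the edges. Yang \cite{Ya} proved that the Abel means of the discrete energies converge to $\ce$ in the sense of Mosco; there the limit is monotone and no boundary layer occurs.

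Formula \eqref{intro2} is a relative of the weak-type formula of Brezis, Van Schaftingen and Yung \cite{BVY}. Baudoin, Pinamonti and Yang \cite{BPY} have extended the latter to fractals, up to two-sided constants. Our proof of \eqref{intro2} uses a renewal theorem of Kesten's type \cite{Ke}, a tool applied to Weyl laws on fractals by Kajino \cite{Kaj}. It also uses the perturbation argument of Birman and Solomyak \cite{BS}.

Section 2 recalls the triples and estimates restrictions to lacunas. Section 3 proves \eqref{intro1} and Section 4 proves \eqref{intro2}. Section 5 treats the second parameter of \cite{CGIS} and collects the results. The renewal theorem is proved in the Appendix.

\section{The gasket and its spectral triples}

Functions are complex valued. Constants $C$, and those implicit in $\asymp$, may depend on $\a$. Any other dependence is shown by a subscript.

\subsection{Energy and harmonic extension}
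For the standard facts in this subsection see \cite{Ki}. Let $V_0=\{x_0,x_1,x_2\}$ be the vertices of a unit equilateral triangle, and let $e_i$ be the edge opposite to $x_i$. With $w_i(x)=(x+x_i)/2$, the gasket is the nonempty compact set $K=\bigcup_iw_i(K)$. For a word $\s$ in the letters $0,1,2$ set $w_\s=w_{\s_1}\circ\dots\circ w_{\s_n}$ and $C_\s=w_\s(K)$. Set also $V_n=\bigcup_{|\s|=n}w_\s(V_0)$. The main lacuna is $\ell=\bigcup_iw_i(e_i)$, and $\ell_\s=w_\s(\ell)$.

We write $\s\le\t$ if $\s$ is a prefix of $\t$. When $i,j,j'$ occur together, they denote the three distinct letters. Let $\Sigma^i_a$ be the set of words of length $a$ that omit $i$. The edges $w_\rho(e_i)$, $\rho\in\Sigma^i_a$, form the $a$-th dyadic subdivision of $e_i$.

Let $\V=\bc^{V_0}/\bc$, with $\nabla_iv=v(x_j)-v(x_{j'})$ and $|v|^2=\sum_i|\nabla_iv|^2$. The symmetries of the triangle act irreducibly on $\V$. Hence an invariant quadratic form on $\V$ with values in $[0,\infty]$ is a multiple, possibly infinite, of $|v|^2$. For $f\in C(K)$ put
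\[
f_\s=(5/3)^{|\s|/2}f\circ w_\s,\qquad v_\s=v_\s(f)=[f_\s|_{V_0}]\in\V,\qquad E_n=E_n[f]=\sum_{|\s|=n}|v_\s|^2 .
\]
The standard Dirichlet form is $\ce[f]=\lim_nE_n[f]$, and $\cf=\{f\in C(K):\ce[f]<\infty\}$.

Let $h_v$ be the harmonic function with boundary values $v$, defined up to a constant. Then $v_\s(h_v)=M_\s v$, where $M_\s=M_{\s_n}\cdots M_{\s_1}$ and $M_i=15^{-1/2}(1+2P_i)$. Here $P_i$ is the orthogonal projection on the class of the indicator of $x_i$. In particular
\begin{equation}\label{M}
\textstyle\sum_i|M_iv|^2=|v|^2,\qquad\frac1{15}|v|^2\le|M_iv|^2\le\frac35|v|^2 .
\end{equation}
Put $d_{\s i}=v_{\s i}-M_iv_\s$. Since harmonic extension minimises the energy,
\begin{equation}\label{pyth}
\sum_i|v_{\s i}|^2=|v_\s|^2+\sum_i|d_{\s i}|^2,\qquad E_n-E_{n-1}=\sum_{|\t|=n}|d_\t|^2 .
\end{equation}
It follows that $\sum_{\s\in S}|v_\s|^2\le\ce[f]$ for every antichain $S$ of words. The $n$-harmonic functions, those with $d_\t=0$ for $|\t|>n$, are dense in $\cf$ as $n$ varies.

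The cells $C_\t$ and $C_{\t i}$ share a vertex, and the lacunas $\ell_\t$ and $\ell_{\t i}$ share a point. Put $b_\s=\osc_\ell f_\s$. Summing along the nested cells that shrink to a point, we get
\begin{gather}
\osc_{C_\s}f\le C\sum_{n\ge|\s|}(3/5)^{n/2}E_n^{1/2},\label{osc1}\\
\osc_Kf_\s\le C\sup_{\t\ge\s}b_\t,\qquad|v_\s|\le C\sum_i\sum_{m\ge0}(3/5)^{m/2}b_{\s i^m}.\label{osc2}
\end{gather}

\subsection{The triples and their energy functional}
Identify $\ell$ with the circle $\T$ at constant speed. Let $\chi_k(t)=e^{ikt}$ and $\ce_\a[g]=\sum_p|p|^{2\a}|\hat g_p|^2$. For $g\in C(K)$, such quantities refer to $g|_\ell$.

The building block of \cite{CGIS} is $D_\emptyset=\left(\begin{smallmatrix}0&\partial\\ \partial^*&0\end{smallmatrix}\right)$, where $\partial$ is a derivation with $\|\partial g\|^2=\ce_\a[g]$. For $\a=1$ it is the exterior derivative. For $\a<1$ it is $\partial g(x,y)=\varphi_\a(x-y)^{1/2}(g(x)-g(y))$, with a suitable even kernel $\varphi_\a$. The Dirac operator on the gasket is $D=\bigoplus_\s2^{|\s|}D_\emptyset$, and $f$ acts on the $\s$-th summand through $f\circ w_\s|_\ell$. Negative powers of $|D|$ are taken to be $0$ on the kernel.

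We need only the following facts, which can be read from Lemma 3.6 and Proposition 3.7 of \cite{CGIS}. The vectors $\chi_k$ and $\chi_k'=|k|^{-\a}\partial\chi_k$, $k\ne0$, form an orthonormal basis of $(\ker D_\emptyset)^\perp$. They have eigenvalue $|k|^\a$ for $|D_\emptyset|$, and weight $k$ under rotations of $\T$. The operator $[D_\emptyset,\chi_p]$ raises weights by $p$, and for $p\neq0$
\[
\|[D_\emptyset,\chi_p]\chi_k\|=|p|^\a,\quad\|[D_\emptyset,\chi_p]\chi_k'\|=|p|^\a|m(k,p)|,\quad m(k,p)=\frac{|k|^{2\a}+|p|^{2\a}-|k+p|^{2\a}}{2|k|^\a|p|^\a}\in[-1,1].
\]

Let $R_N$ be the projection on the weights in $[-N,N]$. The compression of $[D_\emptyset,g]|D_\emptyset|^{-s/2}$ by $R_N$ makes sense for every continuous $g$, as the finite rank operator
\[
L^s_N(g)=\sum_{|p|\le2N}\hat g_p\,R_N[D_\emptyset,\chi_p]|D_\emptyset|^{-s/2}R_N .
\]
Its squared Hilbert--Schmidt norm $\|L^s_N(g)\|_2^2$ is invariant under the isometries of $\T$. As $N\to\infty$ it increases to
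\[
q_s[g]=\sum_{p\ne0}\gamma_s(p)|p|^{2\a}|\hat g_p|^2,\qquad\gamma_s(p)=\sum_{k\ne0}|k|^{-\a s}\big(1+m(k,p)^2\big).
\]
When $q_s[g]$ is finite, $L^s_N(g)$ converges in Hilbert--Schmidt norm to $L^s(g)=[D_\emptyset,g]|D_\emptyset|^{-s/2}$.

If $\a s\le1$, then $\gamma_s=\infty$. Otherwise
\begin{equation}\label{gam}
2\zeta(\a s)\le\gamma_s(p)\le4\zeta(\a s).
\end{equation}
For $\a<1$ we have $m(k,p)\to0$ as $|k|\to\infty$, so $\gamma_s(p)/\zeta(\a s)\to2$ as $s\downarrow1/\a$. The energy functional of \cite{CGIS} is
\begin{equation}\label{Z}
Z_f(s)=\sum_\s2^{(2-s)|\s|}q_s[f\circ w_\s]\in[0,\infty].
\end{equation}
It is lower semicontinuous on $C(K)$ and invariant under the symmetries of $K$. We define $Q_s\in(0,\infty]$ by $q_s[h_v]=Q_s|v|^2$.

\subsection{Restrictions to lacunas}
Let $\a>1/2$ and $\xi=4^{\a-\a_0}=\frac35\,2^{2\a-1}$. Note that $\xi\eta=4^{\a-\a_1}$. For a nonnegative sequence $(y_a)_{a\ge0}$ put
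\[
\mathsf S(y_a)=\sum_a\xi^ay_a\quad\text{if }\a<1,\qquad\mathsf S(y_a)=\sup_a\xi^ay_a\quad\text{if }\a=1 .
\]
For $g\in C(K)$ define
\[
[g]_i^2=\mathsf S\Big(\sum_{\rho\in\Sigma^i_a}|\nabla_iv_\rho(g)|^2\Big),\qquad\delta_a(g)=\big(\nabla_iv_{i\rho}(g)\big)_{i,\ \rho\in\Sigma^i_a}.
\]
The vector $\delta_a(g)$, which we measure in the Euclidean norm, lists the rescaled increments of $g$ along $\ell$.

For $\a=1$ we have $[g]_i^2=\int_{e_i}|g'|^2$. For $1/2<\a<1$ we use a theorem of Kamont \cite{Kam}, recalled in \cite[\S3.1]{CLST}: the squared $H^\a$ seminorm of $g\in C[0,1]$ is comparable to
\[
\sum_{a\ge0}2^{(2\a-1)a}\sum_{k=1}^{2^a}\big|g(k2^{-a})-g((k-1)2^{-a})\big|^2 .
\]
We apply it to the three arcs of $\ell$ formed by two sides each. For all $\a\in(1/2,1]$ this gives the first line below, and the second is elementary:
\begin{equation}\label{kam}
\begin{gathered}
\ce_\a[g]\asymp\mathsf S(\|\delta_a(g)\|^2)\asymp\sum_i[g\circ w_i]_i^2,\\
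[g]_i^2\asymp[g\circ w_j]_i^2+[g\circ w_{j'}]_i^2,\qquad(\osc_\ell g)^2\le C\ce_\a[g].
\end{gathered}
\end{equation}

\begin{lem}[cf.\ \cite{CLST}]\label{lem:eta}
We have $\sum_{\rho\in\Sigma^i_a}|M_\rho v|^2\le C\eta^a|v|^2$ and $\|\delta_a(h_v)\|^2\asymp\eta^a|v|^2$. In particular, $Q_s<\infty$ if and only if $\a s>1$ and $\a<\a_1$.
\end{lem}
\begin{proof}
Take $i=0$ and an orthonormal basis in which $P_0=\operatorname{diag}(1,0)$. Then $|\nabla_0v|^2$ is the form $\operatorname{diag}(0,2/3)$. The matrices $\sqrt{15}\,M_1$ and $\sqrt{15}\,M_2$ are $\frac12\left(\begin{smallmatrix}3&\pm\sqrt3\\ \pm\sqrt3&5\end{smallmatrix}\right)$. So the map $X\mapsto M_1XM_1+M_2XM_2$ acts on diagonal matrices as $\frac1{30}\left(\begin{smallmatrix}9&3\\3&25\end{smallmatrix}\right)$. This matrix has positive entries and largest eigenvalue $\eta$. That proves the first bound, and the second for $a\ge1$. Finally, $\|\delta_0(h_v)\|^2=|v|^2/15$.
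\end{proof}

The next lemma compares $f_\s$ with its harmonic part. Put
\[
u_\s=f_\s-h_{v_\s},\qquad\Delta_b(\s)=\sum_i\sum_{\rho\in\Sigma^i_b}|d_{\s i\rho}|^2 .
\]

\begin{lem}\label{lem:local}
Let $f\in C(K)$.
\begin{itemize}
\item[$(i)$] If $1\le y<1/\eta$ and $0\le k\le\infty$, then $\sum_{a\le k}y^a\|\delta_a(u_\s)\|^2\le C_y\sum_{b\le k}y^b\Delta_b(\s)$.
\item[$(ii)$] Each term $|d_\t|^2$ occurs at most three times in the sums $\Delta_b(\s)$, as $b$ and $\s$ vary.
\item[$(iii)$] If $\a<\a_1$, then $\sum_\s\ce_\a[u_\s]\le C\sum_{n\ge1}\max(1,\xi)^n(E_n-E_{n-1})$.
\end{itemize}
\end{lem}
\begin{proof}
We have $v_{i\rho}(u_\s)=\sum_{\rho=\rho'\rho''}M_{\rho''}d_{\s i\rho'}$. By Lemma \ref{lem:eta},
\[
\|\delta_a(u_\s)\|\le C\sum_{b\le a}\eta^{(a-b)/2}\Delta_b(\s)^{1/2},
\]
and Young's inequality gives $(i)$. In a factorisation $\t=\s i\rho$ with $\rho$ omitting $i$, the displayed letter is the last $i$ of $\t$. This gives $(ii)$. For $(iii)$ take $y=\max(1,\xi)$ and use \eqref{kam} and \eqref{pyth}.
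\end{proof}

\begin{dfn}
For $\a<\a_1$, let $\cf_\a$ be the set of $f\in C(K)$ for which the right hand side of $(iii)$ is finite.
\end{dfn}
Thus $\cf_\a=\cf$ for $\a\le\a_0$. In every case $\cf_\a$ contains the $n$-harmonic functions, so it is a form core for $\ce$.

\section{The Dirichlet form from the energy functional}

In the first two subsections $1/d_E\le\a\le1$, and $s>d_E$ is so close to $d_E$ that
\[
r=2^{d_E-s}\in[4/5,1).
\]
Since $2^{2-s}=5r/3$, formula \eqref{Z} gives, for every $n$,
\begin{equation}\label{split}
Z_f(s)=\sum_\s r^{|\s|}q_s[f_\s]=\sum_{|\s|<n}r^{|\s|}q_s[f_\s]+r^n\sum_{|\s|=n}Z_{f_\s}(s).
\end{equation}

\subsection{The normalising factor}
By symmetry there is $\k=\k(s)\in[0,\infty]$ such that
\[
\inf\{Z_f(s):f\in C(K),\ v_\emptyset(f)=v\}=\k(s)|v|^2\qquad(v\ne0).
\]
It is not clear that $\k$ is finite when $\a\ge\a_1$. We prove this by mixing harmonic and affine interpolation. Put $\Lambda_k=\sum_{a=0}^k(\xi\eta)^a$.

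\begin{lem}\label{lem:hybrid}
For every $k\ge1$ and $v\in\V$ there is $f\in C(K)$ with $v_\emptyset(f)=v$ such that, for all $n$ and $\s$,
\[
E_{n+1}\le(1+C_0\eta^k)E_n,\qquad\ce_\a[f_\s]\le C\Lambda_k|v_\s|^2 .
\]
The constants do not depend on $k$.
\end{lem}
\begin{proof}
Call $\s$ \emph{flat} if $|\s|\ge k$ and some letter is missing from its last $k$ letters. Once $f$ is known on $w_\s(V_0)$, define it at the three midpoints by affine interpolation if $\s$ is flat, and by harmonic extension otherwise. Each new point belongs to only one cell of level $|\s|$, so the definition is consistent. We obtain
\[
v_{\s i}=(5/12)^{1/2}v_\s\quad\text{if $\s$ is flat},\qquad v_{\s i}=M_iv_\s\quad\text{otherwise}.
\]
In both cases the new values are convex combinations of the old ones, and $|v_{\s i}|^2\le\frac35|v_\s|^2$. So $f$ extends continuously to $K$.

Fix $\s$ and $i$, and let $y_a=\sum_{\rho\in\Sigma^i_a}|v_{\s i\rho}|^2$. We claim that
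\begin{equation}\label{ya}
y_a\le C\eta^a|v_\s|^2\quad(a\le k),\qquad y_a=(5/6)^{a-k}y_k\quad(a\ge k).
\end{equation}
For $a\ge k$ all the words $\s i\rho$ are flat and have two children along the edge, which gives the equality. Let $a\le k$. Either $\rho$ is a power of one letter, or $\rho=j^mj'\rho'$ with $m\ge1$. In the second case no word $\t$ with $\s ij^mj'\le\t<\s i\rho$ is flat: either it is shorter than $k$, or its last $k$ letters contain $ij^mj'$. So $v_{\s i\rho}=M_{\rho'}v_{\s ij^mj'}$. By Lemma \ref{lem:eta},
\[
y_a\le C\Big((3/5)^a+\sum_{m=1}^{a-1}(3/5)^{m+1}\eta^{a-m-1}\Big)|v_\s|^2\le C\eta^a|v_\s|^2 .
\]
This proves \eqref{ya}. Since $5\xi/6=4^{\a-1}$, we get $\mathsf S(y_a)\le C\Lambda_k|v_\s|^2$. The bound on $\ce_\a[f_\s]$ now follows from \eqref{kam}.

As $5/6<\eta$, the bound $y_a\le C\eta^a|v_\s|^2$ holds for all $a$. Likewise $\sum_{\rho\in\Sigma^i_n}|v_\rho|^2\le C\eta^n|v|^2$, because words shorter than $k$ are not flat. A flat word of length $n$ either lies in some $\Sigma^i_n$, with $n\ge k$, or has the form $\s i\rho$ with $\rho\in\Sigma^i_a$ and $a\ge k$. Since $E_n$ is nondecreasing,
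\[
E_{n+1}-E_n=\frac14\sum_{|\t|=n,\ \t\text{ flat}}|v_\t|^2\le C\sum_{a\ge k}\eta^aE_n\le C_0\eta^kE_n.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kappa}
Let $k(s)=\lfloor\log(1-r)/\log\eta\rfloor$. Then $0<\k(s)<\infty$, and as $s\downarrow d_E$
\[
\k(s)\asymp\zeta(\a s)\,\Lambda_{k(s)}/(1-r).
\]
\end{prop}
\begin{proof}
Put $Y=\sum_\s r^{|\s|}\ce_\a[f_\s]$ and $G=\sum_nr^nE_n$. By \eqref{gam}, $Z_f(s)\asymp\zeta(\a s)Y$. Note also that $\Lambda_{k+1}\asymp\Lambda_k$.

\emph{Upper bound.} Apply Lemma \ref{lem:hybrid} with the least $k\geq 1$ such that $C_0\eta^k\le(1-r)/2$. Then $k=k(s)+O(1)$, and
\[
Y\le C\Lambda_kG\le C\Lambda_k\sum_nr^n(1+C_0\eta^k)^n|v|^2\le2C\Lambda_k|v|^2/(1-r).
\]

\emph{Lower bound.} Let $f$ be any continuous function with $Y<\infty$. We have $b_\s^2\le C\ce_\a[f_\s]$. By \eqref{osc2} and Minkowski's inequality,
\[
G^{1/2}\le C\sum_m\Big(\frac3{5r}\Big)^{m/2}Y^{1/2}\le CY^{1/2}.
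\]
So $G$ is finite. Since $G\ge E_0/(1-r)$, we get $\k>0$. We also get the lower bound for $\a<\a_1$, where $\Lambda_k$ is bounded.

Now let $\a\ge\a_1$, so that $\xi>1$. By Lemma \ref{lem:eta},
\[
\eta^a|v_\s|^2\le C\|\delta_a(f_\s)\|^2+C\|\delta_a(u_\s)\|^2 .
\]
Multiply by $\xi^a$ and sum over $a\le k$. If $\a=1$, take only $a=k$ instead, and use $\Lambda_k\asymp(\xi\eta)^k$. By \eqref{kam} and Lemma \ref{lem:local}\,$(i)$ with $y=1$,
\[
\Lambda_k|v_\s|^2\le C\ce_\a[f_\s]+C\xi^k\sum_{b\le k}\Delta_b(\s).
\]
Multiply by $r^{|\s|}$ and sum over $\s$. Lemma \ref{lem:local}\,$(ii)$ and the bound $\sum_{n\ge1}r^n(E_n-E_{n-1})\le(1-r)G$ give
\[
\Lambda_kG\le CY+C_1\xi^kr^{-k-1}(1-r)G .
\]
Choose the largest $k$ with $\eta^k\ge4C_1(1-r)$. Then $k=k(s)+O(1)$, and $r^{-k-1}\le2$ for $s$ near $d_E$. The last term is then at most $\frac12(\xi\eta)^kG\le\frac12\Lambda_kG$. Therefore $CY\ge\frac12\Lambda_kG\ge\frac12\Lambda_kE_0/(1-r)$.
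\end{proof}

\subsection{Convergence to the standard Dirichlet form}
From \eqref{split}, the definition of $\k$ and \eqref{osc1} we obtain
\begin{equation}\label{lower}
Z_f(s)\ge\k\,r^nE_n[f],\qquad\osc_{C_\s}f\le C(3/4)^{|\s|/2}\big(Z_f(s)/\k\big)^{1/2}.
\end{equation}
By the Arzel\`a--Ascoli theorem and lower semicontinuity, the infimum defining $\k$ is attained. The minimiser $U_sv$ is unique up to a constant, and depends linearly on $v$. For $f=U_sv$, formula \eqref{split} becomes
\begin{equation}\label{defect}
(1-r^n)\k|v|^2=\sum_{|\s|<n}r^{|\s|}q_s[f_\s]+r^n\sum_{|\s|=n}\big(Z_{f_\s}(s)-\k|v_\s|^2\big)+r^n\k\,(E_n-E_0).
\end{equation}
Every term on the right is nonnegative.

We cannot simply glue minimisers together, because $Z$ does not control a function on the outer edges of $K$. We use instead the restriction of a minimiser to an interior cell.

\begin{lem}\label{lem:glue}
If $s$ is close enough to $d_E$, then for every $v\in\V$ there is $g\in C(K)$ with $v_\emptyset(g)=v$ and
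\[
Z_g(s)\le\big(1+C(1-r)\big)\k|v|^2,\qquad\zeta(\a s)\sum_i[g]_i^2\le C(1-r)\k|v|^2 .
\]
\end{lem}
\begin{proof}
Let $f=U_sv'$. By \eqref{defect} with $n=3$, we have $E_3-E_0\le C(1-r)|v'|^2$. So by \eqref{pyth},
\[
|v_{012}(f)-M_{012}v'|\le C(1-r)^{1/2}|v'| .
\]
The matrix $M_{012}$ is invertible. Hence, for $r$ near $1$, the linear map $v'\mapsto v_{012}(U_sv')$ has a uniformly bounded inverse. Choose $v'$ with $v_{012}(f)=v$, and put $g=f_{012}$.

The second sum in \eqref{defect} gives the bound on $Z_g(s)$. The edges $w_{012}(e_0)$, $w_{012}(e_1)$ and $w_{012}(e_2)$ lie in the lacunas $\ell$, $\ell_0$ and $\ell_{01}$, respectively. By \eqref{kam} and \eqref{gam},
\[
\zeta(\a s)\sum_i[g]_i^2\le C\sum_{|\s|<3}q_s[f_\s].
\]
The first sum in \eqref{defect} now gives the other bound.
\end{proof}

\begin{thm}\label{thm:gamma}
Let $1/d_E\le\a\le1$. As $s\downarrow d_E$, the functionals $Z_{\,\cdot\,}(s)/\k(s)$ $\Gamma$-converge to $\ce$ on $C(K)$. More precisely, for every $f\in C(K)$:
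\begin{itemize}
\item[$(i)$] if $f^s\to f$ uniformly, then $\liminf Z_{f^s}(s)/\k(s)\ge\ce[f]$;
\item[$(ii)$] there are $f^s\to f$ uniformly with $Z_{f^s}(s)/\k(s)\to\ce[f]$;
\item[$(iii)$] for every $n$, $\ \k(s)^{-1}\min\{Z_g(s):g=f\text{ on }V_n\}\to E_n[f]$.
\end{itemize}
\end{thm}
\begin{proof}
Statement $(i)$ and the lower bound in $(iii)$ follow from \eqref{lower}.

Fix $n$. Define $g=g^{n,s}$ by requiring that $g=f$ on $V_n$ and that, for $|\s|=n$, $g_\s$ is the function given by Lemma \ref{lem:glue} for $v_\s(f)$, up to an additive constant. Then $g$ is continuous. Each lacuna of level less than $n$ is a union of edges of cells of level $n$. By \eqref{kam}, \eqref{gam} and Lemma \ref{lem:glue},
\[
\sum_{|\s|<n}q_s[g_\s]\le C_n(1-r)\k E_n[f].
\]
So \eqref{split} gives $Z_g(s)\le(1+C_n(1-r))\k E_n[f]$, which proves $(iii)$.

By \eqref{lower} applied to each $g_\s$, we have $\|g^{n,s}-f\|_\infty\le C\max_{|\s|=n}\osc_{C_\s}f$, uniformly in $s$. Let $n=n(s)$ tend to infinity so slowly that $C_n(1-r)\to0$. Then $f^s=g^{n(s),s}$ satisfies $(ii)$.
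\end{proof}

\begin{rem}
Extend the forms by $+\infty$ to $L^2(K)$, taken with the Hausdorff measure. For $s$ near $d_E$ they are closed, by \eqref{lower}, and densely defined, by the proof above. The equicontinuity in \eqref{lower} turns Theorem \ref{thm:gamma} into Mosco convergence. So their resolvents converge strongly to that of the standard Laplacian \cite{Mo}. For $\a=1$, $Z_f(s)$ is a constant times $\zeta(s)\sum_\s2^{(1-s)|\s|}\int_{\ell_\s}|f'|^2$. In that case we obtain the standard Dirichlet form as a limit of sums of ordinary Dirichlet integrals along the lacunas.
\end{rem}

We now determine the size of $\k$, and decide when the limit can be taken with $f$ fixed.

\begin{thm}\label{thm:order}
Let $1/d_E\le\a\le1$ and $s\downarrow d_E$.
\begin{itemize}
\item[$(i)$] If $\a<\a_1$, then $\k(s)\sim Q_s/(1-r)$, and $Z_f(s)/\k(s)\to\ce[f]$ for all $f\in\cf_\a$. If $\a\le\a_0$, this limit holds for all $f\in C(K)$.
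\item[$(ii)$] If $\a=\a_1$, then $\k(s)\asymp\zeta(\a s)(s-d_E)^{-1}|\log(s-d_E)|$.
\item[$(iii)$] If $\a>\a_1$, then $\k(s)\asymp\zeta(\a s)(s-d_E)^{-\theta}$, where $\theta=(\a-\a_0)/(\a_1-\a_0)$.
\end{itemize}
In cases $(ii)$ and $(iii)$, $(s-d_E)Z_f(s)\to\infty$ for every nonconstant $f\in C(K)$.
\end{thm}
\begin{proof}
Statements $(ii)$ and $(iii)$ follow from Proposition \ref{prop:kappa}, since $\theta=\log\xi/\log(1/\eta)$. The last assertion then follows from \eqref{lower}.

We prove $(i)$. Let $|v|=1$. On one hand, $\k\le Z_{h_v}(s)=Q_s/(1-r)$. On the other hand, \eqref{defect} with $n=1$ gives $(1-r)\k\ge q_s[U_sv]$. By \eqref{defect} again, $d_\t(U_sv)\to0$ for every $\t$. With \eqref{lower}, this shows that $U_sv\to h_v$ uniformly, modulo constants. For each $p$, the ratio $\gamma_s(p)/\zeta(\a s)$ stays in $[2,4]$ and converges. Fatou's lemma for $U_sv$ and dominated convergence for $h_v$ give $\liminf q_s[U_sv]/Q_s\ge1$. Hence $\k\sim Q_s/(1-r)$.

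For $f\in\cf_\a$, the triangle inequality and Lemma \ref{lem:local}\,$(iii)$ give
\[
\Big|Z_f(s)^{1/2}-\Big(Q_s\sum_nr^nE_n\Big)^{1/2}\Big|^2\le\sum_\s q_s[u_\s]\le C_f\,Q_s .
\]
Since $(1-r)\sum_nr^nE_n\to\ce[f]$, we get $Z_f(s)/\k\to\ce[f]$. For $f\notin\cf$ use \eqref{lower}.
\end{proof}

For $1/d_E<\a<\a_1$ we thus have $\k(s)\sim A/(s-d_E)$, with
\begin{equation}\label{A}
A=Q_{d_E}/\log2 .
\end{equation}
For $\a\le\a_0$ this is the constant of \cite{CGIS}. At $\a=1/d_E$ we have $\k(s)\asymp(s-d_E)^{-2}$. At $\a=1$ the exponent is $\theta=\log(6/5)/\log(1/\eta)\approx1.134$. We do not determine whether $(s-d_E)^\theta\k(s)$ converges.

\subsection{Small values of $\a$}
The range in Theorem \ref{thm:gamma} cannot be enlarged.

\begin{prop}\label{prop:small}
Let $0<\a<1/d_E$. Then $Z_f(s)=\infty$ if $s\le1/\a$ and $f$ is not constant. As $s\downarrow1/\a$, $Z_f(s)/\zeta(\a s)$ converges, both pointwise and in the $\Gamma$ sense, to
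\[
J[f]=2\sum_\s2^{(2-1/\a)|\s|}\ce_\a[f\circ w_\s].
\]
No normalisation of $Z_{\,\cdot\,}(s)$ converges to $\ce$ as $s\downarrow1/\a$, in either sense.
\end{prop}
\begin{proof}
By \eqref{osc2}, a nonconstant $f$ is nonconstant on some lacuna. This gives the first claim, and $J[f]>0$. The ratio $\gamma_s(p)/\zeta(\a s)$ lies in $[2,4]$ and tends to $2$, and the weights $2^{(2-s)|\s|}$ increase to their limits. So the convergence follows from Fatou's lemma and dominated convergence.

Lemmas \ref{lem:eta} and \ref{lem:local}, with exponent $\a_0$, give $\ce_\a\le\ce_{\a_0}\le C\ce$. Since $2^{2-1/\a}<5/3$, $J$ is finite on $\cf$. Suppose that $Z(s)/\k'(s)\to\ce$, and pass to a sequence along which $\zeta(\a s)/\k'(s)$ has a limit $c\in[0,\infty]$. Then $0<c<\infty$ and $\ce=cJ$ on $\cf$. Take a nonconstant $f\in\cf$ that vanishes on $\ell$. We have
\[
J[f]=2^{2-1/\a}\sum_iJ[f\circ w_i],\qquad\ce[f]=\tfrac53\sum_i\ce[f\circ w_i],
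\]
which is a contradiction.
\end{proof}

\section{Weyl law and Dixmier traces}

In this section $\a>1/2$ and $s=d_E$, and we drop the superscript $s$. Formally $T_f=L_f^*L_f$, where
\[
L_f=[D,f]|D|^{-d_E/2}=\bigoplus_\s L(f_\s).
\]
Let $\cn(t;X)$ be the rank of the spectral projection of $X^*X$ for $(t,\infty)$. For every $f\in C(K)$ define
\[
\cn_f(t)=\sup_N\sum_\s\cn(t;L_N(f_\s)),\qquad\mu_n(T_f)=\inf\{t>0:\cn_f(t)<n\}\in[0,\infty].
\]
When $L_f$ is compact, the min--max principle shows that $\cn_f(t)=\cn(t;L_f)$, so the $\mu_n(T_f)$ are the eigenvalues of $T_f$. As usual, $n\mu_n(T_f)$ and $t\,\cn_f(t)$ have the same upper and lower limits, as $n\to\infty$ and $t\to0$. We shall use Ky Fan's inequality
\begin{equation}\label{fan}
\cn(t;X+X')\le\cn((1-\vartheta)^2t;X)+\cn(\vartheta^2t;X'),\qquad0<\vartheta<1 .
\end{equation}
If $X'$ is Hilbert--Schmidt, then $t\,\cn(t;X')\le\|X'\|_2^2$ and $t\,\cn(t;X')\to0$. So adding $X'$ does not change $\lim t\,\cn(t;X)$.

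The Kusuoka measure and its entropy are given by
\[
\nu(C_\s)=\tfrac12\tr(M_\s^*M_\s),\qquad\ent=\lim_n\ -\frac1n\sum_{|\s|=n}\nu(C_\s)\log\nu(C_\s)>0 .
\]
We begin with two counting lemmas on the tree of words.

\begin{lem}\label{lem:weak}
For $f\in\cf$ and $t>0$, $\ \#\{\s:|v_\s|^2>t\}\le120\,\ce[f]/t$.
\end{lem}
\begin{proof}
By \eqref{pyth}, at most $60\,\ce[f]/t$ words $\s$ have $|d_{\s i}|^2>t/60$ for some $i$. Let $S$ be a finite set of other words with $|v_\s|^2>t$. By \eqref{M}, every child of a word of $S$ satisfies
\[
|v_{\s i}|>\sqrt{t/15}-\sqrt{t/60}=\sqrt{t/60}.
\]
Consider the finite tree of all prefixes of these children. Its leaves form an antichain, so there are at most $60\,\ce[f]/t$ of them. Every word of $S$ is a branch point of this tree, and there are fewer branch points than leaves.
\end{proof}

\begin{lem}\label{lem:tree}
For $f\in C(K)$, $t>0$ and $n\ge0$, $\ E_n[f]\le Ct\,\big(3^n+\#\{\s:b_\s^2>t\}\big)$.
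\end{lem}
\begin{proof}
It is enough to treat $n=0$, since this case can be applied to each $f_\s$ with $|\s|=n$. We may assume that $t=1$ and that $S=\{\s:b_\s>1\}$ is finite. Let $\mathcal T$ be the tree of prefixes of the words of $S$. Its leaves lie in $S$. By \eqref{osc2}, $\osc_Kf_\s\le C$ for $\s\notin\mathcal T$.

Suppose that $\s i$ is the only child of $\s$ in $\mathcal T$. We have $w_\s(x_i)=w_{\s i}(x_i)$. For $j\ne i$, both $w_\s(x_j)$ and $w_{\s i}(x_j)$ lie in $C_{\s j}$, and $\s j\notin\mathcal T$. Therefore
\[
|v_\s|\le(3/5)^{1/2}|v_{\s i}|+C .
\]
Put $y_\s=\max(|v_\s|^2,C_*)$, with $C_*$ a large constant. Then:
\begin{itemize}
\item $y_\s=C_*$ if $\s\notin\mathcal T$;
\item $y_\s\le y_{\s i}$ if $\s i$ is the only child of $\s$ in $\mathcal T$;
\item $y_\s\le\sum_iy_{\s i}$ always, by \eqref{pyth}.
\end{itemize}
By induction from the leaves, $y_\s\le C_*(4l_\s-1)$ on $\mathcal T$, where $l_\s$ is the number of leaves $\t\ge\s$. Hence $E_0\le C_*(1+4\#S)$.
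\end{proof}

\begin{prop}\label{prop:harm}
Let $\mathsf L$ be a linear map from $\V$ to the Hilbert--Schmidt operators, with $\|\mathsf Lv\|_2^2=Q|v|^2$. For $f\in\cf$ let $X_f=\bigoplus_\s\mathsf Lv_\s(f)$. Then
\[
\sup_{t>0}t\,\cn(t;X_f)\le CQ\,\ce[f],\qquad\lim_{t\to0}t\,\cn(t;X_f)=Q\,\ce[f]/\ent .
\]
\end{prop}
\begin{proof}
Let $\phi_k(v)$ be the square of the $k$-th singular value of $\mathsf Lv$. It is continuous, and $\phi_k(zv)=|z|^2\phi_k(v)$ for $z\in\bc$. Let $v^1,v^2$ be an orthonormal basis of $\V$. For $|v|=1$, Ky Fan's inequality gives
\[
\phi_{2k}(v)\le\phi_{2k-1}(v)\le2\phi_k(v^1)+2\phi_k(v^2).
\]
So the numbers $c_k=\max_{|v|=1}\phi_k(v)$ satisfy $\sum_kc_k\le8Q$. Now
\[
\cn(t;X_f)=\sum_k\#\{\s:\phi_k(v_\s)>t\}.
\]
By Lemma \ref{lem:weak}, the $k$-th term is at most $120\,c_k\ce[f]/t$. This proves the first bound.

Suppose that $f$ is $n$-harmonic, so that $v_{\s\rho}=M_\rho v_\s$ for $|\s|=n$. Apply Theorem \ref{thm:renewal} to each of these $v_\s$. It shows that $t$ times the $k$-th term tends to $\ce[f]\,\ent^{-1}\int\phi_k\,d\varpi$. We have $\sum_k\phi_k=Q$ on unit vectors, so dominated convergence in $k$ gives the limit for such $f$.

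For general $f\in\cf$, write $X_f=X_g+X_{f-g}$, with $g$ $n$-harmonic. By \eqref{fan} and the first bound,
\[
\limsup_{t\to0}t\,\cn(t;X_f)\le(1-\vartheta)^{-2}Q\,\ce[g]/\ent+CQ\vartheta^{-2}\ce[f-g].
\]
Let $\ce[f-g]\to0$, and then $\vartheta\to0$. The lower bound follows in the same way from $X_g=X_f+X_{g-f}$.
\end{proof}

Put $B=Q_{d_E}/\ent$. By Lemma \ref{lem:eta}, $B$ is finite exactly when $1/d_E<\a<\a_1$. In that case $B=A\log2/\ent$, by \eqref{A}.

\begin{thm}\label{thm:weyl}
Let $\a\in(1/2,1]$.
\begin{itemize}
\item[$(i)$] For every nonconstant $f\in C(K)$, $\ \liminf_nn\mu_n(T_f)\ge B\,\ce[f]$. In particular, $n\mu_n(T_f)\to\infty$ if $\a\le1/d_E$ or $\a\ge\a_1$.
\item[$(ii)$] If $1/d_E<\a<\a_1$, then $\lim_nn\mu_n(T_f)=B\,\ce[f]$ for all $f\in\cf_\a$.
\item[$(iii)$] If $1/d_E<\a\le\a_0$, then for all $f\in C(K)$
\[
\lim_nn\mu_n(T_f)=B\,\ce[f],\qquad\sup_nn\mu_n(T_f)\asymp\ce[f].
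\]
\end{itemize}
\end{thm}
\begin{proof}
$(i)$ First let $f\in\cf$, and write
\[
\bigoplus_\s L_N(f_\s)=\bigoplus_\s L_N(h_{v_\s})+\bigoplus_\s L_N(u_\s).
\]
We have $\|L_N(g)\|_2^2\le C_N\ce_{\a_0}[g]$. So the last sum is Hilbert--Schmidt, by Lemma \ref{lem:local}\,$(iii)$ with exponent $\a_0$. By symmetry, $\|L_N(h_v)\|_2^2=Q^{(N)}|v|^2$, and $Q^{(N)}$ increases to $Q_{d_E}$. Proposition \ref{prop:harm} gives $\liminf t\,\cn_f(t)\ge Q^{(N)}\ce[f]/\ent$ for every $N$.

Now let $f\notin\cf$. As $N\to\infty$, $\|L_N(f_\s)\chi_1\|^2$ increases to $\ce_\a[f_\s]\ge b_\s^2/C$. Hence $\cn_f(t)\ge\#\{\s:b_\s^2>Ct\}$. By Lemma \ref{lem:tree}, $\liminf t\,\cn_f(t)\ge E_n[f]/C$ for every $n$. So this limit is infinite.

$(ii)$ We have $L_f=\bigoplus_\s L(h_{v_\s})+\bigoplus_\s L(u_\s)$. The last sum is Hilbert--Schmidt, by \eqref{gam} and Lemma \ref{lem:local}\,$(iii)$. Apply Proposition \ref{prop:harm} to $\mathsf Lv=L(h_v)$.

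$(iii)$ Here $\cf_\a=\cf$, so the limit follows from $(i)$ and $(ii)$. The Hilbert--Schmidt part has squared norm at most $C\ce[f]$. So \eqref{fan} and Proposition \ref{prop:harm} give $t\,\cn_f(t)\le C\ce[f]$ for all $t$. The opposite bound on the supremum follows from the limit.
\end{proof}

The range in $(iii)$ is optimal. For $\a\le1/d_E$ this follows from $(i)$. For $\a>\a_0$ some $f\in\cf$ has $\ce_\a[f]=\infty$, by \cite{Jo} and \cite[Lemma 4.11]{CGIS}, and then $T_f$ is unbounded.

Let $\pi$ be the representation of $C(K)$ in the triple, and let $\nu_f$ be the energy measure of $f\in\cf$. This is the atomless measure with $\nu_f(C_\s)=\ce[f_\s]$.

\begin{cor}
Let $1/d_E<\a\le\a_0$ and $f\in C(K)$. Then $\sum_{k\le n}\mu_k(T_f)=O(\log n)$ if and only if $f\in\cf$. In that case, for every Dixmier trace and every $g\in C(K)$,
\[
\tr_\omega\big(\pi(g)T_f\big)=\frac{A\log2}{\ent}\int_Kg\,d\nu_f .
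\]
\end{cor}
\begin{proof}
The first statement and the case $g=1$ follow from Theorem \ref{thm:weyl}\,$(iii)$. Let $\Pi_\t$ be the projection on the summands $\s\ge\t$. It commutes with $\pi(g)$ and $T_f$. The restriction of $T_f$ to its range is a copy of $T_{f_\t}$, so $\tr_\omega(\Pi_\t T_f)=B\nu_f(C_\t)$. The summands of level less than $n$ are trace class. Moreover $\|(\pi(g)-g(x))\Pi_\t\|\le\osc_{C_\t}g$ for $x\in C_\t$. Summing over $|\t|=n$ and letting $n\to\infty$ gives the formula.
\end{proof}

\section{The second parameter, and a summary}

In \cite[Section 5]{CGIS} the factor $2^{|\s|}$ in $D$ is replaced by $2^{\beta|\s|}$, with $\beta>0$. The weight in \eqref{Z} then becomes $2^{\beta(2-s)|\s|}=(5r/3)^{|\s|}$, where
\[
r=2^{-\beta(s-d_{E,\beta})},\qquad d_{E,\beta}=2-\frac{\log(5/3)}{\beta\log2}.
\]
Our proofs involve $s$ only through $r$ and the multipliers $\gamma_s$. So, when $\a\,d_{E,\beta}\ge1$, Theorems \ref{thm:gamma}, \ref{thm:order} and \ref{thm:weyl} hold with $d_{E,\beta}$ in place of $d_E$. The factor $\log2$ in \eqref{A}, and in the relation between $A$ and $B$, becomes $\beta\log2$. The thresholds $\a_0$, $\a_1$ and the exponent $\theta$ do not change. In particular, Theorem \ref{thm:gamma} applies on the diagonal $\a=\beta\in[\a_0,1]$.

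For $\beta=1$, where $1/d_E\approx0.792$, $\a_0\approx0.868$ and $\a_1\approx0.984$, the results are as follows.
\begin{itemize}
\item If $\a<1/d_E$, the energy functional converges, at its abscissa $1/\a$, to a form that is not a multiple of $\ce$.
\item If $1/d_E\le\a\le1$, the normalised energy functional $\Gamma$-converges to $\ce$.
\item If $\a=1/d_E$, the singularity has order two, and its leading coefficient is a multiple of $\ce$ on all of $C(K)$.
\item If $1/d_E<\a\le\a_0$, the residue, the Weyl law and all Dixmier traces give a multiple of $\ce$ on all of $C(K)$.
\item If $\a_0<\a<\a_1$, they do so on a form core, but $Z_f\equiv\infty$ and $T_f$ is unbounded for some $f\in\cf$.
\item If $\a\ge\a_1$, they are infinite on every nonconstant function, while the variational limit is still $\ce$.
\end{itemize}

\appendix
\section{A renewal theorem for the harmonic extension matrices}

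The following statement belongs to Kesten's renewal theory \cite{Ke}. We give a direct proof, modelled on the classical proof of the renewal theorem through bounded harmonic functions \cite[Ch.~XI]{Fe}. Let $\mathbb P$ be the set of unit vectors of $\V$ modulo phases.

\begin{thm}\label{thm:renewal}
There is a probability measure $\varpi$ on $\mathbb P$ with the following property. If $\phi:\V\to[0,\infty)$ is continuous and $\phi(zv)=|z|^2\phi(v)$ for $z\in\bc$, then for all $v\in\V$
\[
\lim_{t\to0}t\,\#\{\s:\phi(M_\s v)>t\}=\frac{|v|^2}{\ent}\int\phi\,d\varpi .
\]
\end{thm}
\begin{proof}
\emph{First step: compactness.} For $0<a<b$ let $S(v)=\{\s:a\le|M_\s v|\le b\}$. By \eqref{M}, the length of a chain in $S(v)$ is at most a number $J$ that depends only on $b/a$. So $S(v)$ is a union of $J$ antichains, and
\begin{equation}\label{anti}
\sum_{\s\in S(v)}|M_\s v'|^2\le J|v'|^2\quad(v'\in\V),\qquad\#S(v)\le J|v|^2/a^2 .
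\end{equation}
Let $\Psi$ be a real, phase invariant Lipschitz function supported in $\{a\le|v|\le b\}$. Put $W(v)=\sum_\s\Psi(M_\s v)$, so that
\begin{equation}\label{ren}
W=\Psi+\sum_iW\circ M_i .
\end{equation}
By \eqref{anti} and the Cauchy--Schwarz inequality on $S(v)\cup S(v')$,
\begin{equation}\label{lip}
|W(v)-W(v')|\le C_\Psi(|v|+|v'|)\,|v-v'|,\qquad W(0)=0 .
\end{equation}
The functions $W_R(v)=R^{-2}W(Rv)$ also satisfy \eqref{lip}, so they are precompact for locally uniform convergence. Let $\cw$ be the set of real, phase invariant functions $F$ that satisfy \eqref{lip} and $F=\sum_iF\circ M_i$. It is compact, and invariant under $F\mapsto F_R$ and $F\mapsto-F$. By \eqref{ren}, it contains every limit point of $W_R$ as $R\to\infty$.

\emph{Second step: every $F\in\cw$ is a multiple of $|v|^2$.} Put $G=F/|v|^2$. This function is bounded, and $|G(v)-G(v')|\le C_\Psi'|v-v'|/|v|$ when $|v-v'|\le|v|/2$. Moreover $G(v)$ is the average of the $G(M_iv)$, with the positive weights $|M_iv|^2/|v|^2$.

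Let $M$ be $M_0$ or $M_1M_0$. It has two distinct positive eigenvalues. The larger one, $\lambda$, equals $\sqrt{3/5}$ or $(7+\sqrt{13})/30$, respectively. Let $c_*\ge0$ be the supremum of $G(v)-G(\lambda v)$ over $F\in\cw$ and $v\ne0$. By rescaling and compactness, it is attained at some $F$ and $v$. By the averaging property, it is then attained at every $M_\s v$.

The $M_i$ have no common eigenvector. So, replacing $v$ by some $M_iv$ if necessary, we may assume that $\lambda^{-n}M^nv\to u\ne0$. Then $G(\lambda^nu)-G(\lambda^{n+1}u)\to c_*$. Since $G$ is bounded, $c_*=0$. As $\cw=-\cw$, we conclude that $G(\lambda v)=G(v)$ for all $F\in\cw$ and $v\neq0$.

No nonzero power of $(7+\sqrt{13})/30$ is rational. So the two values of $\lambda$ generate a dense subgroup of $(0,\infty)$, and $G$ is a continuous function on $\mathbb P$. The sets where it attains its maximum and its minimum are closed and invariant under the $M_i$. Both therefore contain the top eigenvector of $M_0$, and $G$ is constant.

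\emph{Third step: the constant.} For a unit vector $u$ put $u_i=M_iu/|M_iu|$, and
\[
Pg(u)=\sum_i|M_iu|^2g(u_i),\qquad H_n(u)=-\sum_{|\s|=n}|M_\s u|^2\log|M_\s u|^2 .
\]
The Markov operator $P$ preserves $C(\mathbb P)$, so it has a stationary probability measure $\varpi$. Put $\ent_\varpi=\int H_1\,d\varpi\ge\log(5/3)$.

Evaluate \eqref{ren} at $yu$, and integrate against $y^{-3}dy\,d\varpi(u)$ over $0<y<R$. Note that $W$ vanishes near $0$. After the substitution $y\mapsto y|M_iu|$ in the $i$-th term, stationarity gives
\[
\int\!\!\int_0^R\Psi(yu)\frac{dy}{y^3}\,d\varpi(u)=\int\sum_i|M_iu|^2\int_{|M_iu|}^1W_R(yu_i)\frac{dy}{y^3}\,d\varpi(u).
\]
If $W_R\to c|v|^2$ along a sequence, the right hand side tends to $c\,\ent_\varpi/2$. So $c$ does not depend on the sequence, and
\begin{equation}\label{vague}
\lim_{|v|\to\infty}\frac1{|v|^2}\sum_\s\Psi(M_\s v)=\frac2{\ent_\varpi}\int\!\!\int_0^\infty\Psi(yu)\frac{dy}{y^3}\,d\varpi(u).
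\end{equation}

The left hand side does not involve $\varpi$. Hence $\varpi/\ent_\varpi$ is the same for all stationary probability measures, and $\varpi$ is unique. Consequently the Ces\`aro means $H_n/n=\frac1n\sum_{m<n}P^mH_1$ converge pointwise to $\ent_\varpi$. For an orthonormal basis $v^1,v^2$ we have $\nu(C_\s)=\frac12(|M_\s v^1|^2+|M_\s v^2|^2)$. So the entropy of $\nu$ at level $n$ differs from $\frac12(H_n(v^1)+H_n(v^2))$ by at most $\log2$. Thus $\ent_\varpi=\ent$.

\emph{Fourth step: counting.} By \eqref{vague}, the measures $|v|^{-2}\sum_\s\delta_{M_\s v}$ on $\mathbb P\times(0,\infty)$ converge vaguely to $2\ent^{-1}\varpi\otimes y^{-3}dy$ as $|v|\to\infty$. By \eqref{anti} on dyadic shells, they give mass at most $CR^{-2}$ to $\{y\ge R\}$. The set $\{\phi>1\}$ is bounded away from $y=0$. Its boundary meets each ray at most once, so it is null for the limit measure. The limit measure of $\{\phi>1\}$ is $\ent^{-1}\int\phi\,d\varpi$. Applying this to $v/\sqrt t$ proves the theorem.
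\end{proof}

\end{document}
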